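\documentclass[11pt,a4paper,reqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Enhanced area law in the random dimer model]{One unscattered wave is enough for an\\ enhanced area law in the random dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M\"uller, Pastur and Schulte proved that the mean entanglement entropy of the weakly disordered random dimer model grows at least logarithmically if the Fermi energy is critical. We give a short and elementary proof, which rests on one explicit solution of the Schr\"odinger equation at the Fermi energy. It applies to every disorder strength $0<v<2$ and yields an explicit constant.
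\end{abstract}

\maketitle

\section{Introduction}

The entanglement entropy measures how strongly a spatial region of a quantum system is entangled with its surroundings. In many ground states it scales like the surface of the region, a behaviour known as the area law \cite{ECP10}. For an interval in one dimension this means that the entropy stays bounded as the length $L$ grows, and a spectral gap is known to be sufficient for this \cite{Has07}. In gapless systems one often finds an additional factor $\ln L$.

Both behaviours have been established for quasi-free fermions. (i)~An area law holds in a random potential if the Fermi energy lies in a region of strong localisation \cite{PS14,EPS17}; see \cite{PSh26} for a recent survey. (ii)~The logarithmic enhancement occurs for translation-invariant systems \cite{FHM03,FZ05,Wol06,LSS14} and for periodic potentials in one dimension \cite{PS18}.

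The random dimer model of Dunlap, Wu and Phillips \cite{DWP90} lies between these cases. Its spectrum is almost surely pure point \cite{DBG00}, but at two critical energies a wave passes through the medium without being reflected. M\"uller, Pastur and Schulte \cite{MPS20}, see also \cite{Sch20}, showed that the mean entanglement entropy grows at least like $\ln L$ at these Fermi energies, provided the disorder is weak. Their proof first sharpens the finite-volume estimates of Jitomirskaya, Schulz-Baldes and Stolz \cite{JSBS03} on eigenvalue spacings and eigenfunctions near a critical energy. It then uses Pr\"ufer angles to exclude cancellations between the two ends of the interval. Finally, it passes to infinite volume by means of Kre\u{\i}n's trace formula, a small positive temperature and Combes--Thomas bounds. We know of no other proof.

Here we show that the unscattered wave at the Fermi energy suffices on its own, and that the disorder need not be weak (Theorem~\ref{thm:main}). We work in infinite volume and need no information about solutions at any other energy. Apart from the spectral theorem, the proof uses only elementary inequalities, and randomness enters only through stationarity.

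Several ingredients are borrowed. The quadratic lower bound on the entropy and its relation to the displacement of the Fermi sea under a small momentum shift are due to Fannes, Haegeman and Mosonyi \cite{FHM03} and Wolf \cite{Wol06} in the translation-invariant case. The quadratic bound is also the starting point of \cite{PS14,MPS20}. Probing a ground state with a slowly varying phase is familiar from Bloch's theorem on currents \cite{Boh49} and from the work of Lieb, Schultz and Mattis \cite{LSM61}. The unscattered wave goes back to \cite{DWP90}. What we add is a way to bound the displacement of the Fermi sea from below when momentum is not conserved, see Lemmata~\ref{lem:operator} and~\ref{lem:linear}.

\section{Model and results}

Let $\{\delta_x\}_{x\in\Z}$ be the canonical basis of $\ell^2(\Z)$, let $X$ be the position operator and let $T$ be the shift, $(Tf)(x):=f(x+1)$. Scalar products are antilinear in the first argument. The Hamiltonian of the random dimer model with disorder strength $v>0$ is
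\begin{equation}\label{eq:H}
	H:=-T-T^*+vV .
\end{equation}
Here $V$ multiplies by random variables $V(x)\in\{0,1\}$ which satisfy $V(2x+1)=V(2x)$ for all $x\in\Z$, and the $V(2x)$, $x\in\Z$, are independent and identically distributed. We write $\E$ for the expectation. For $v<2$ the critical energies are $0$ and $v$.

The ground state with Fermi energy $E_F$ is described by the Fermi projection $P:=1_{<E_F}(H)$, where $1_{<E}$ is the indicator function of $]-\infty,E[\,$. Its entanglement entropy with respect to $\Lambda_L:=\{1,\ldots,L\}$ is, see e.g.\ \cite{Pes03},
\begin{equation}\label{eq:S}
	S_{E_F}(\Lambda_L):=\tr h\big(1_{\Lambda_L}(X)\,P\,1_{\Lambda_L}(X)\big),
\end{equation}
where $h(\lambda):=-\lambda\log_2\lambda-(1-\lambda)\log_2(1-\lambda)$ and $h(0):=h(1):=0$.

\begin{theorem}\label{thm:main}
	Let $v\in\;]0,2[$ and $E_F\in\{0,v\}$. Then
	\begin{equation}\label{eq:main}
		\liminf_{L\to\infty}\frac{\E[S_{E_F}(\Lambda_L)]}{\ln L}
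		\ge\frac{1}{4\pi^2}\Big(1-\frac{v^2}{4}\Big)^{3/2}>0 .
	\end{equation}
\end{theorem}

\begin{remarks}
	(i)~The main theorem of \cite{MPS20} asserts that the left-hand side of \eqref{eq:main} is positive for all $v$ up to some small $v_0$, and its proof gives the lower bound $2^{-16}$. Theorem~\ref{thm:main} contains this result. The constant in \eqref{eq:main} exceeds $2^{-6}$ for all $v\le1$.

	(ii)~Independence is not used. The proof applies to every dimer sequence whose law is invariant under translations by $2\Z$.

	(iii)~There is a second theorem in \cite{MPS20}, an almost-sure bound for a finite-volume variant of \eqref{eq:S}. It concerns a different quantity and is not treated here.
\end{remarks}

\section{Proof of Theorem~\ref{thm:main}}

Throughout, we fix $v\in\;]0,2[$ and $E_F\in\{0,v\}$, and we set $s:=\sqrt{1-v^2/4}$.

\subsection{General idea and strategy}

We write $P(y,x):=\langle\delta_y,P\delta_x\rangle$. By stationarity, $\E[|P(x+r,x)|^2]$ depends on $x$ only through its parity. We average over the two parities and define
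\begin{equation}\label{eq:Xi}
	\kappa(r):=\frac12\sum_{x\in\{0,1\}}\E\big[|P(x+r,x)|^2\big],
	\qquad
	\Xi(q):=\sum_{r\in\Z}\kappa(r)\sin^2(qr)
\end{equation}
for $r\in\Z$ and $q>0$. Since $\|P\delta_x\|\le1$, we have $\sum_r\kappa(r)\le1$.

As we will see in \eqref{eq:HS}, $4\Xi(q)$ is the mean squared Hilbert--Schmidt distance, per site, between the Fermi projections boosted by the momenta $q$ and $-q$. The first lemma shows that a lower bound on $\Xi(q)$ of order $q$ produces the logarithm. Such a bound holds because the two boosts move the energy of a current-carrying wave to opposite sides of $E_F$, which forces the two projections to differ. We construct the wave in Section~\ref{sec:trial} and carry out this argument in Section~\ref{sec:log}.

\begin{lemma}\label{lem:entropy}
	For every $L\in\N$ we have
	\begin{equation}\label{eq:entropy}
		\E[S_{E_F}(\Lambda_L)]\ge\frac8\pi\int_{1/L}^\infty\dd q\;\frac{\Xi(q)}{q^2}-4 .
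	\end{equation}
\end{lemma}

\begin{proof}
	The standard inequality $h(\lambda)\ge4\lambda(1-\lambda)$ and $P^2=P$ give
	\begin{equation}\label{eq:quadratic}
		S_{E_F}(\Lambda_L)
		\ge4\sum_{x\in\Lambda_L}\Big(P(x,x)-\sum_{y\in\Lambda_L}|P(y,x)|^2\Big)
		=4\sum_{x\in\Lambda_L}\sum_{y\notin\Lambda_L}|P(y,x)|^2 .
	\end{equation}
	For fixed $r\in\Z$, the sites $x\in\Lambda_L$ with $x+r\notin\Lambda_L$ are $m_r:=\min\{|r|,L\}$ consecutive integers. Each parity occurs among them at least $(m_r-1)/2$ times. Hence
	\begin{equation}\label{eq:count}
		\E[S_{E_F}(\Lambda_L)]\ge4\sum_{r\in\Z}(m_r-1)\kappa(r)\ge4\sum_{r\in\Z}m_r\kappa(r)-4 .
	\end{equation}
	From $\int_0^\infty\dd q\,q^{-2}\sin^2(qr)=\pi|r|/2$ and $\sin^2\le1$ we get
	\[
		\int_{1/L}^\infty\dd q\;\frac{\sin^2(qr)}{q^2}\le\min\Big\{\frac{\pi|r|}2,L\Big\}\le\frac\pi2\,m_r .
	\]
	Inserting this lower bound on $m_r$ into \eqref{eq:count} proves the claim.
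\end{proof}

\subsection{Finding a good trial vector}\label{sec:trial}

Let $J:=\ii(T^*-T)$ be the current operator. It is self-adjoint with $\|J\|\le2$, and $\langle f,Jf\rangle=2\im\langle f,Tf\rangle$ for all $f\in\ell^2(\Z)$. The next lemma is the only place where the dimer structure and the choice of $E_F$ matter.

\begin{lemma}\label{lem:trial}
	For every integer $N\ge2$ and every realisation of $V$ there is a unit vector $f$ supported in $\Lambda_N$ such that
	\begin{equation}\label{eq:trial}
		\|(H-E_F)f\|\le\frac{2\pi}N
		\qquad\text{and}\qquad
		\langle f,Jf\rangle=2s\cos\frac\pi N .
	\end{equation}
\end{lemma}

\begin{proof}
	We set
	\[
		\zeta(x):=
		\begin{cases}
			\ii s+vV(x)-v/2 & \text{if $x$ is even},\\
			\ii s+v/2-E_F & \text{if $x$ is odd}.
		\end{cases}
	\]
	The real part of $\zeta(x)$ is always $\pm v/2$, so $|\zeta(x)|=1$. Moreover, $\zeta(x)+\overline{\zeta(x-1)}=vV(x)-E_F$ for all $x$, where for odd $x$ we use $V(x-1)=V(x)$. Thus the function $u:\Z\to\C$ defined by $u(0):=1$ and $u(x+1)=\zeta(x)u(x)$ satisfies
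	\begin{equation}\label{eq:u}
		|u(x)|=1,\quad
		\im\big(\overline{u(x)}u(x+1)\big)=s,\quad
		u(x+1)+u(x-1)=\big(vV(x)-E_F\big)u(x)
	\end{equation}
	for all $x\in\Z$. This is the unscattered wave.

	We cut it off with the unit vector $\chi(x):=\sqrt{2/N}\,\sin(\pi x/N)\,1_{\Lambda_N}(x)$. On the support of $\chi$ we have $(T+T^*)\chi=2\cos(\pi/N)\chi$. Therefore
	\[
		\langle\chi,T\chi\rangle=\cos\frac\pi N
		\qquad\text{and}\qquad
		\|\chi-T\chi\|^2=\|\chi-T^*\chi\|^2=2-2\cos\frac\pi N\le\frac{\pi^2}{N^2}.
	\]
	By \eqref{eq:u}, the pointwise product $f:=\chi u$ is a unit vector with $\langle f,Jf\rangle=2s\langle\chi,T\chi\rangle$ and
	\[
		\big((H-E_F)f\big)(x)=\big(\chi(x)-\chi(x+1)\big)u(x+1)+\big(\chi(x)-\chi(x-1)\big)u(x-1).
	\]
	Both assertions follow.
\end{proof}

\subsection{The logarithmic lower bound}\label{sec:log}

The following inequality converts the current of the trial vector into a distance between spectral projections.

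\begin{lemma}\label{lem:operator}
	Let $B$ and $K$ be bounded self-adjoint operators and $P_\pm:=1_{<0}(B\pm K)$. Then every unit vector $f$ satisfies
	\begin{equation}\label{eq:operator}
		\langle f,Kf\rangle\le\|Bf\|+\|K\|\,\|(P_+-P_-)f\| .
	\end{equation}
\end{lemma}

\begin{proof}
	By the spectral theorem, $(1-P_-)(B-K)\ge0$ and $P_+(B+K)\le0$. Subtracting, we obtain
	\[
		0\le(1-P_+-P_-)B-(P_+-P_-)K-K .
	\]
	We evaluate this in $f$ and apply the Cauchy--Schwarz inequality. The claim follows because $-1\le1-P_+-P_-\le1$.
\end{proof}

\begin{lemma}\label{lem:linear}
	We have
	\begin{equation}\label{eq:linear}
		\liminf_{q\downarrow0}\frac{\Xi(q)}q\ge\frac{s^3}{32\pi}.
	\end{equation}
\end{lemma}

\begin{proof}
	Let $q\in\;]0,1[\,$. Since $\e^{-\ii qX}T\e^{\ii qX}=\e^{\ii q}T$, we have $\e^{\mp\ii qX}(H-E_F)\e^{\pm\ii qX}=B\pm K$ with
	\[
		B:=H-E_F+(1-\cos q)(T+T^*),\qquad K:=(\sin q)J .
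	\]
	The projections in Lemma~\ref{lem:operator} are therefore $P_\pm=\e^{\mp\ii qX}P\e^{\pm\ii qX}$, and their difference $D:=P_+-P_-$ obeys $|\langle\delta_{x+r},D\delta_x\rangle|=2|\sin(qr)|\,|P(x+r,x)|$. For even $N$ this gives
	\begin{equation}\label{eq:HS}
		\E\Big[\sum_{x\in\Lambda_N}\|D\delta_x\|^2\Big]=4N\,\Xi(q).
	\end{equation}

	Now we choose $N:=2\lceil\pi/(sq)\rceil$ and take $f$ from Lemma~\ref{lem:trial}. Then $\|Bf\|\le2\pi/N+q^2$ and $\|K\|\le2\sin q$. Since $f$ is a unit vector supported in $\Lambda_N$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:operator} yield
	\begin{equation}\label{eq:b}
		\Big(\sum_{x\in\Lambda_N}\|D\delta_x\|^2\Big)^{1/2}\ge\|Df\|
		\ge s\cos\frac\pi N-\frac{2\pi/N+q^2}{2\sin q}=:b(q)
	\end{equation}
	for every realisation of $V$. As $q\downarrow0$, we have $Nq\to2\pi/s$ and hence $b(q)\to s/2$. In particular, $b(q)>0$ for small $q$, and then \eqref{eq:HS} and \eqref{eq:b} imply $\Xi(q)/q\ge b(q)^2/(4Nq)$. The right-hand side tends to $s^3/(32\pi)$.
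\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $0<c<s^3/(32\pi)$. By Lemma~\ref{lem:linear} there is $q_0>0$ such that $\Xi(q)\ge cq$ for all $q\in\;]0,q_0]$. As $\Xi\ge0$, Lemma~\ref{lem:entropy} gives
	\[
		\E[S_{E_F}(\Lambda_L)]\ge\frac{8c}\pi\int_{1/L}^{q_0}\frac{\dd q}q-4=\frac{8c}\pi\ln(q_0L)-4
	\]
	for all $L>1/q_0$. We divide by $\ln L$, let $L\to\infty$ and then $c\uparrow s^3/(32\pi)$. The resulting lower bound is $s^3/(4\pi^2)$, which is \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{JSBS03}

\bibitem[Boh49]{Boh49}
D.~Bohm, Note on a theorem of Bloch concerning possible causes of superconductivity, \emph{Phys. Rev.} \textbf{75}, 502--504 (1949).

\bibitem[DBG00]{DBG00}
S.~De~Bi\`evre and F.~Germinet, Dynamical localization for the random dimer model, \emph{J. Stat. Phys.} \textbf{98}, 1135--1148 (2000).

\bibitem[DWP90]{DWP90}
D.~H. Dunlap, H.-L. Wu and P.~W. Phillips, Absence of localization in a random-dimer model, \emph{Phys. Rev. Lett.} \textbf{65}, 88--91 (1990).

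\bibitem[ECP10]{ECP10}
J.~Eisert, M.~Cramer and M.~B. Plenio, Area laws for the entanglement entropy, \emph{Rev. Mod. Phys.} \textbf{82}, 277--306 (2010).

\bibitem[EPS17]{EPS17}
A.~Elgart, L.~Pastur and M.~Shcherbina, Large block properties of the entanglement entropy of free disordered fermions, \emph{J. Stat. Phys.} \textbf{166}, 1092--1127 (2017).

\bibitem[FHM03]{FHM03}
M.~Fannes, B.~Haegeman and M.~Mosonyi, Entropy growth of shift-invariant states on a quantum spin chain, \emph{J. Math. Phys.} \textbf{44}, 6005--6019 (2003).

\bibitem[FZ05]{FZ05}
S.~Farkas and Z.~Zimbor\'as, On the sharpness of the zero-entropy-density conjecture, \emph{J. Math. Phys.} \textbf{46}, 123301 (2005).

\bibitem[Has07]{Has07}
M.~B. Hastings, An area law for one-dimensional quantum systems, \emph{J. Stat. Mech.} \textbf{2007}, P08024 (2007).

\bibitem[JSBS03]{JSBS03}
S.~Jitomirskaya, H.~Schulz-Baldes and G.~Stolz, Delocalization in random polymer models, \emph{Commun. Math. Phys.} \textbf{233}, 27--48 (2003).

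\bibitem[LSS14]{LSS14}
H.~Leschke, A.~V. Sobolev and W.~Spitzer, Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: A rigorous proof, \emph{Phys. Rev. Lett.} \textbf{112}, 160403 (2014).

\bibitem[LSM61]{LSM61}
E.~Lieb, T.~Schultz and D.~Mattis, Two soluble models of an antiferromagnetic chain, \emph{Ann. Phys.} \textbf{16}, 407--466 (1961).

\bibitem[MPS20]{MPS20}
P.~M\"uller, L.~Pastur and R.~Schulte, How much delocalisation is needed for an enhanced area law of the entanglement entropy?, \emph{Commun. Math. Phys.} \textbf{376}, 649--679 (2020); arXiv:1903.05057.

\bibitem[PSh26]{PSh26}
L.~Pastur and M.~Shamis, Area laws for free fermions in ergodic field: spectral criteria and localisation-based methods, e-print arXiv:2610.41845 (2026).

\bibitem[PS14]{PS14}
L.~Pastur and V.~Slavin, Area law scaling for the entropy of disordered quasifree fermions, \emph{Phys. Rev. Lett.} \textbf{113}, 150404 (2014).

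\bibitem[Pes03]{Pes03}
I.~Peschel, Calculation of reduced density matrices from correlation functions, \emph{J. Phys. A} \textbf{36}, L205--L208 (2003).

\bibitem[PS18]{PS18}
B.~Pfirsch and A.~V. Sobolev, Formulas of Szeg\H{o} type for the periodic Schr\"odinger operator, \emph{Commun. Math. Phys.} \textbf{358}, 675--704 (2018).

\bibitem[Sch20]{Sch20}
R.~Schulte, \emph{On enhanced area laws of the entanglement entropy}, Dissertation, Ludwig-Maximilians-Universit\"at M\"unchen, 2020.

\bibitem[Wol06]{Wol06}
M.~M. Wolf, Violation of the entropic area law for fermions, \emph{Phys. Rev. Lett.} \textbf{96}, 010404 (2006).

\end{thebibliography}

\end{document}
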